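# A short proof of the Cholak–Patey theorem on thin sets and cone avoidance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cholak and Patey proved that the thin set theorem $\mathsf{RT}^n_{<\infty,\ell}$ admits strong cone avoidance exactly when $\ell$ is at least the $n$th Catalan number. They also determined the sets it encodes, for every $\ell$. We give a short proof of their full theorem. An ultrafilter on the finite subsets of $\omega$ replaces their branching forcing, and a greedy decomposition of tuples replaces their largeness graphs. The upper and lower bounds both come from the recurrence $b_r=\sum_m c_m b_{r-m}$.

## 1. Introduction

A *coloring* of $[\omega]^n$ is a function $f$ on $[\omega]^n$ with finite range. We write $f[H]=\{f(s):s\in[H]^n\}$. The instances of the problem $\mathsf{RT}^n_{<\infty,\ell}$ are the colorings $f$ of $[\omega]^n$, and a solution to $f$ is an infinite set $H$ with $|f[H]|\le\ell$.

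The problem admits *strong cone avoidance* if, whenever $A\not\le_T Z$, every instance has a solution $H$ with $A\not\le_T Z\oplus H$. It admits *cone avoidance* if this holds for all $Z$-computable instances. A set is *encodable* by the problem if, for some instance, every solution computes it.

The Catalan numbers are defined by $d_0=1$ and $d_r=\sum_{m=1}^r d_{m-1}d_{r-m}$.

**Theorem 1** (Cholak and Patey [3]). *Let $n,\ell\ge1$.*

1. *$\mathsf{RT}^n_{<\infty,\ell}$ admits strong cone avoidance if and only if $\ell\ge d_n$. It admits cone avoidance if and only if $\ell\ge d_{n-1}$.*
2. *The $\mathsf{RT}^n_{<\infty,\ell}$-encodable sets are precisely*
   - *the hyperarithmetic sets if and only if $\ell<2^{n-1}$;*
   - *the arithmetic sets if and only if $2^{n-1}\le\ell<d_n$;*
   - *the computable sets if and only if $d_n\le\ell$.*

### Previous work

Seetapun [11] proved cone avoidance for Ramsey's theorem for pairs. Dzhafarov and Jockusch [5] proved strong cone avoidance for the pigeonhole principle. Wang [14] proved strong cone avoidance for every $n$, with $\ell$ given by the Schröder numbers $1,2,6,22,\dots$. Dorais, Dzhafarov, Hirst, Mileti and Shafer [4] gave an exponential lower bound. Theorem 1 closed the gap. The proof in [3] is the only earlier proof I know of; later papers such as [10] and [1] quote the result.

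The upper bound in [3] is a forcing construction. A condition has a stem for every $\ell$-set of colors and every guess about $2^{n-1}-1$ auxiliary limit colorings. Its forcing question uses $2^{n-1}$ nested levels of $\Pi^0_1$ classes, and a successful branch and color set are selected at the end.

The Catalan lower bound in [3] first normalizes the approximations to a modulus. It then axiomatizes "largeness graphs", constructs bijections between general, packed and normal largeness graphs, and counts them. The lower bound $2^{n-1}$ has a separate proof.

### What is new

The contribution of this paper is a simpler proof of all of Theorem 1. Given positive integers $c_1,c_2,\dots$, put

$$b_0=1,\qquad b_r=\sum_{m=1}^{r}c_m\,b_{r-m}.\tag{$*$}$$

If $c_m=1$ for all $m$, then $b_r=2^{r-1}$ for $r\ge 1$. If $c_m=d_{m-1}$ for all $m$, then $b_r=d_r$. Roughly speaking, we show that if the threshold for *computable* colorings of $m$-sets is $c_m$, then the threshold for *arbitrary* colorings of $n$-sets is $b_n$.

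- **Upper bound (Proposition 2).** Before looking at the coloring, we choose all the reservoirs and an ultrafilter on finite sets. Limits along the ultrafilter then identify the allowed colors in advance. The solution is built by finite extensions of a single stem, with no guesses, branches or disjunctive requirements.
- **Lower bound (Proposition 3).** We cut a tuple greedily into short pieces and record the size and color of each piece. This gives both lower bounds, and no patterns have to be classified.

Several ideas are borrowed. The splitting argument is folklore. The use of a $\Pi^0_1$ class of colorings is Seetapun's [11]. Wang [14, §3] used it to build solutions block by block, and introduced the induction that alternates between cone avoidance and strong cone avoidance. Step 5 below is the cohesiveness argument of [2], as used in [14]. Step 3 is modeled on the classical ultrafilter proof of Ramsey's theorem. For $n=1$, compare the partition-genericity argument of Monin and Patey [9]. Measuring gaps against a modulus, and searching for a decidable pattern in order to dominate the modulus, are taken from [3], which builds on [4].

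### Results used

We use only the following classical facts, all of which are also used in [3].

- **(F1)** Every nonempty $\Pi^0_1(W)$ subclass of $2^\omega$ has a $W'$-computable member. If $A\not\le_T W$, it also has a member $P$ with $A\not\le_T W\oplus P$ [8].
- **(F2)** Every $W$-computable coloring has an infinite homogeneous set arithmetic in $W$ [7].
- **(F3)** Every $W'$-computable function is the pointwise limit of a uniformly $W$-computable sequence of functions [12].
- **(F4)** If every infinite set has an infinite subset that computes $A$, then $A$ is hyperarithmetic. Every hyperarithmetic set $A$ has a *modulus*: a function $\mu$ such that every function $h\ge\mu$ computes $A$ [13, 6].

Here $h\ge\mu$ means that $h(x)\ge\mu(x)$ for all $x$. Fact (F4) is needed only for the range $\ell<2^{n-1}$.

## 2. The upper bound

Let $\mathcal S$ be a class of sets closed downward under $\le_T$. Consider the following properties of $\mathcal S$.

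- **Basis property.** For every $W\in\mathcal S$, every nonempty $\Pi^0_1(W)$ subclass of $2^\omega$ has a member $P$ with $W\oplus P\in\mathcal S$.
- **Property $R(m,c)$.** For every $W\in\mathcal S$ and every $W$-computable coloring $g$ of $[\omega]^m$, there is an infinite $Y$ with $|g[Y]|\le c$ and $W\oplus Y\in\mathcal S$.

Under $R(m,c)$, the set $Y$ can be found inside any given infinite $W$-computable set $X$: pull $g$ back along the increasing enumeration of $X$.

**Proposition 2.** *Let $n\ge1$. Suppose that $\mathcal S$ has the basis property and satisfies $R(m,c_m)$ for $1\le m\le n$. Let $Z\in\mathcal S$ and $A\notin\mathcal S$.*

*(i) For every coloring $f$ of $[\omega]^n$, there is an infinite $G$ with $|f[G]|\le b_n$ and $A\not\le_T Z\oplus G$.*

*(ii) For every $Z$-computable coloring $g$ of $[\omega]^{n+1}$, there is an infinite $H$ with $|g[H]|\le b_n$ and $A\not\le_T Z\oplus H$.*

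*Proof.* A *block* is a nonempty finite subset of $\omega$. We write $F<E$, and say that $E$ is *above* $F$, if every element of $F$ is less than every element of $E$.

Write $\Phi_e^F$ for the $e$th Turing functional with oracle $Z\oplus F$. When $F$ is finite, convergence requires that every query to $F$ be bounded by an element of $F$. A convergent computation therefore persists to every set that has $F$ as an initial segment.

For finite $F$, a set $Y$ *splits* the pair $(F,e)$ if there are blocks $E_0,E_1\subseteq Y$ above $F$ and a number $x$ such that

$$\Phi_e^{F\cup E_0}(x)\!\downarrow\ \ne\ \Phi_e^{F\cup E_1}(x)\!\downarrow .$$

A set splits $(F,e)$ if and only if one of its finite subsets does. The family of blocks that split $(F,e)$ is $Z$-c.e.

**Step 1: the reservoirs.** A *reservoir* is an infinite set $X$ with $Z\oplus X\in\mathcal S$. List all pairs $(F,e)$ as $\pi_0,\pi_1,\dots$ and all $Z$-computable sets as $C_0,C_1,\dots$. We define reservoirs $\omega=X_{-1}\supseteq X_0\supseteq X_1\supseteq\cdots$.

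If some reservoir $Y\subseteq X_{i-1}$ does not split $\pi_i$, fix such a $Y$ and call $\pi_i$ *dead*. Otherwise put $Y=X_{i-1}$ and call $\pi_i$ *live*. Obtain $X_i$ by taking an infinite one of $Y\cap C_i$ and $Y\setminus C_i$ and deleting its elements $\le i$. Then:

- if $\pi_i$ is dead, $X_i$ does not split $\pi_i$;
- if $\pi_i$ is live, every reservoir contained in $X_i$ splits $\pi_i$.

**Step 2: the ultrafilter.** For each $i$, and for each coloring $g$ of $[\omega]^m$ with $1\le m\le n$, of any complexity, define families of blocks

$$B_i=\{E\subseteq X_i: E\text{ splits every live }\pi_j\text{ with }j\le i\},\qquad T_g=\{E:|g[E]|\le c_m\}.$$

We claim that these families have the finite intersection property. The $B_i$ decrease. If $g$ and $g'$ have the same arity, the product coloring $(g,g')$ satisfies $T_{(g,g')}\subseteq T_g\cap T_{g'}$. So if the claim fails, there are $i$ and $k$ such that the class

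$$\mathcal C=\{(g_1,\dots,g_n)\ :\ g_m\colon[\omega]^m\to k\text{ for each }m,\quad B_i\cap T_{g_1}\cap\dots\cap T_{g_n}=\emptyset\}$$

is nonempty. The definition of $B_i$ mentions only finitely many pairs, so $B_i$ is c.e. in $Z\oplus X_i$. Hence $\mathcal C$, coded in $2^\omega$, is a $\Pi^0_1(Z\oplus X_i)$ class. By the basis property, it has a member $(g_1,\dots,g_n)$ whose join with $Z\oplus X_i$ lies in $\mathcal S$.

Applying $R(1,c_1),\dots,R(n,c_n)$ in turn gives a reservoir $Y\subseteq X_i$ with $|g_m[Y]|\le c_m$ for all $m$. By Step 1, $Y$ splits every live $\pi_j$ with $j\le i$. A long enough initial segment of $Y$ therefore lies in $B_i\cap T_{g_1}\cap\dots\cap T_{g_n}$. This contradiction proves the claim.

Fix an ultrafilter on the set of blocks that contains every $B_i$ and every $T_g$. "Almost all $E$" refers to this ultrafilter. Since $\min X_i>i$, almost all blocks are above any given finite set.

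**Step 3: the colors.** Now let $f$ be a coloring of $[\omega]^n$. We define sets $K(s)\subseteq f[\omega]$ for $|s|\le n$, by downward recursion on $|s|$. If $|s|=n$, put $K(s)=\{f(s)\}$. If $|s|<n$, let $K(s)$ be the unique set such that

$$K(s)=\bigcup\bigl\{K(s\cup u):u\subseteq E,\ s<u,\ 1\le|u|\le n-|s|\bigr\}\quad\text{for almost all }E.\tag{1}$$

It exists because the right side takes only finitely many values as $E$ varies.

We show by induction on $r=n-|s|$ that $|K(s)|\le b_r$. This is clear for $r=0$. For $1\le m\le r$, color $u\in[\omega]^m$ by the set $K(s\cup u)$ if $s<u$, and by $\emptyset$ otherwise. This coloring has finite range. By Step 2, it takes at most $c_m$ values on $[E]^m$ for almost all $E$. By induction, each value is a set of size at most $b_{r-m}$. So (1) gives

$$|K(s)|\le\sum_{m=1}^r c_m b_{r-m}=b_r .$$

In particular, $|K(\emptyset)|\le b_n$.

Call a finite set $F$ *good* if $K(s)\subseteq K(\emptyset)$ for all $s\subseteq F$ with $|s|\le n$. The empty set is good, and subsets of good sets are good. Every good $F$ satisfies $f[F]\subseteq K(\emptyset)$. Moreover,

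$$\text{if $F$ is good, then $F\cup E$ is good for almost all $E$.}\tag{2}$$

Indeed, almost every $E$ is above $F$ and satisfies (1) for each of the finitely many $s\subseteq F$ with $|s|<n$. Take such an $E$. A subset of $F\cup E$ of size at most $n$ that is not contained in $F$ has the form $s\cup u$ with $s\subseteq F$ and $\emptyset\ne u\subseteq E$. Then $K(s\cup u)\subseteq K(s)\subseteq K(\emptyset)$.

**Step 4: the solution.** We build good sets $\emptyset=F_0\subsetneq F_1\subsetneq\cdots$, each an initial segment of the next, and indices $i_0<i_1<\cdots$.

At stage $e$, let $(F_e,e)=\pi_j$, and choose $i_e\ge j$ larger than all earlier indices. By (2), there is a block $E\in B_{i_e}$ above $F_e$ such that $F_e\cup E$ is good.

- If $\pi_j$ is dead, put $F_{e+1}=F_e\cup E$.
- If $\pi_j$ is live, then $E$ splits it. So there are a block $E'\subseteq E$ and an $x$ with $\Phi_e^{F_e\cup E'}(x)\!\downarrow\ne A(x)$. Put $F_{e+1}=F_e\cup E'$.

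Let $G=\bigcup_e F_e$. Then $G$ is infinite, $f[G]\subseteq K(\emptyset)$, and

$$G\setminus F_e\subseteq X_{i_e}\quad\text{for every }e.\tag{3}$$

Suppose that $\Phi_e^G=A$. By construction, $\pi_j=(F_e,e)$ must be dead. Given $x$, search for a block $E\subseteq X_j$ above $F_e$ with $\Phi_e^{F_e\cup E}(x)\!\downarrow$. By (3), a long initial segment of $G\setminus F_e$ is such a block, and it gives the output $A(x)$. Since $X_j$ does not split $\pi_j$, every such block gives this output. Thus $A\le_T Z\oplus X_j\in\mathcal S$, a contradiction. This proves (i).

**Step 5: proof of (ii).** Let $g$ be a $Z$-computable coloring of $[\omega]^{n+1}$. For $s\in[\omega]^n$, the finitely many color classes of the map $y\mapsto g(s\cup\{y\})$, defined for $y>\max s$, occur among the sets $C_i$. By Step 1, this map is constant on $X_i$ for all large $i$. Call the constant value $f(s)$, and let $G$ be the set built for this $f$ in Steps 3 and 4. By (3), for each $s$ we have $g(s\cup\{y\})=f(s)$ for all but finitely many $y\in G$.

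We can therefore define $H=\{y_0<y_1<\cdots\}$ by letting $y_t$ be the least element of $G$ above $y_0,\dots,y_{t-1}$ such that

$$g(s\cup\{y_t\})\in f[G]\quad\text{for all }s\in[\{y_0,\dots,y_{t-1}\}]^n .$$

Since $f[G]$ is a fixed finite set, $H\le_T Z\oplus G$. Also $g[H]\subseteq f[G]$. This proves (ii). ∎

## 3. The lower bound

Fix a set $Z$ and a nondecreasing function $\mu$ with $\mu(x)\ge x$ for all $x$. Call an infinite set $H$ *slow* if $Z\oplus H$ computes no function $h\ge\mu$. Every tail $H\setminus[0,x]$ of a slow set is slow.

**Proposition 3.** *For $1\le m\le n$, let $g_m$ be a $Z$-computable coloring of $[\omega]^m$ such that $|g_m[H]|\ge c_m$ for every slow $H$. Then there is a $(Z\oplus\mu)$-computable coloring $f$ of $[\omega]^n$ such that $|f[H]|\ge b_n$ for every slow $H$.*

*Proof.* Assign a word $w(s)$ to each set $s$ with $|s|\le n$. Let $w(\emptyset)$ be the empty word. For $s\ne\emptyset$, let $u=\{x\in s:x\le\mu(\min s)\}$, which is nonempty, and put

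$$w(s)=\bigl(|u|,\,g_{|u|}(u)\bigr)^\frown w(s\setminus u).$$

The function $w$ has finite range and is $(Z\oplus\mu)$-computable. We show by induction on $r\le n$ that $w$ takes at least $b_r$ values on $[H]^r$ for every slow $H$. Its restriction to $[\omega]^n$ is then the required $f$.

The case $r=0$ is clear. Let $H$ be slow and let $1\le m\le r$. The finite sets $g_m[H\setminus[0,x]]$ decrease with $x$ and have size at least $c_m$. So at least $c_m$ colors of $g_m$ occur in every tail of $H$. Fix such a color $a$.

There is a $u\in[H]^m$ with $g_m(u)=a$ and $\max u\le\mu(\min u)$. Otherwise, given $x$, we could search for a $u\in[H]^m$ of color $a$ with $\min u\ge x$, and output $\max u>\mu(\min u)\ge\mu(x)$. This search is $(Z\oplus H)$-computable, contrary to slowness.

For this $u$ and every $v\in[H\setminus[0,\mu(\min u)]]^{r-m}$, we have

$$w(u\cup v)=(m,a)^\frown w(v).$$

By the induction hypothesis applied to this tail, $w$ takes at least $b_{r-m}$ values on $[H]^r$ with first letter $(m,a)$. Summing over $m$ and $a$ gives at least $\sum_{m=1}^r c_mb_{r-m}=b_r$ values. ∎

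**Corollary 4.** *For every set $Z$ and every $n\ge1$, there are colorings $g_n^Z\le_T Z$ and $f_n^Z\le_T Z'$ of $[\omega]^n$ such that every infinite $H$ with $Z'\not\le_T Z\oplus H$ satisfies*

$$|g_n^Z[H]|\ge d_{n-1}\qquad\text{and}\qquad|f_n^Z[H]|\ge d_n .$$

*Proof.* Fix a $Z$-computable enumeration of $Z'$. Let $\mu(x)$ be the least stage $t\ge x$ by which all elements of $Z'$ below $x$ have appeared. Then $\mu$ is nondecreasing, $\mu\le_T Z'$, and $Z'\le_T Z\oplus h$ for every $h\ge\mu$. So an infinite $H$ is slow exactly when $Z'\not\le_T Z\oplus H$.

Let $g_1^Z$ be constant. Given $g_1^Z,\dots,g_n^Z$, Proposition 3 with $c_m=d_{m-1}$ provides $f_n^Z$. By (F3), there is a $Z$-computable coloring $g_{n+1}^Z$, with values in the range of $f_n^Z$, such that

$$f_n^Z(s)=\lim_y g_{n+1}^Z(s\cup\{y\})\quad\text{for all }s\in[\omega]^n.$$

Then $g_{n+1}^Z[H]\supseteq f_n^Z[H]$ for every infinite $H$, so the induction continues. ∎

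## 4. Proof of Theorem 1

**Part 1.** Fix a set $A$ and let $\mathcal S=\{W:A\not\le_T W\}$. This class has the basis property by (F1). It satisfies $R(1,d_0)$, because a $W$-computable coloring of singletons has an infinite $W$-computable color class.

Suppose $\mathcal S$ satisfies $R(m,d_{m-1})$ for all $m\le n$. Then Proposition 2(ii), applied to each $Z\in\mathcal S$, gives $R(n+1,d_n)$. By induction, $R(n,d_{n-1})$ holds for all $n$. Since $A$ was arbitrary, this is cone avoidance for $\ell\ge d_{n-1}$. Proposition 2(i) now gives strong cone avoidance for $\ell\ge d_n$.

For the converses, use Corollary 4 with $Z=\emptyset$. If $\ell<d_n$, every solution to $f_n^\emptyset$ computes $\emptyset'$. If $\ell<d_{n-1}$, every solution to the computable instance $g_n^\emptyset$ computes $\emptyset'$.

**Part 2.** We establish five statements.

*(a) Every encodable set is hyperarithmetic.* Suppose every solution to $f$ computes $A$. By Ramsey's theorem, every infinite set contains a solution to $f$. Now apply (F4).

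*(b) If $\ell<2^{n-1}$, every hyperarithmetic set $A$ is encodable.* By (F4), $A$ has a modulus $\mu$. Increasing $\mu$, we may assume that it is nondecreasing and that $\mu(x)\ge x$. Apply Proposition 3 with $Z=\emptyset$, all $g_m$ constant and all $c_m=1$, so that $b_n=2^{n-1}$. No solution to the resulting $f$ is slow, so every solution computes $A$.

*(c) If $\ell\ge2^{n-1}$, every encodable set is arithmetic.* More generally, suppose $A$ is not arithmetic in $Z$, and let $\mathcal S$ be the class of sets arithmetic in $Z$. By (F1) and (F2), $\mathcal S$ has the basis property and satisfies $R(m,1)$ for all $m$. By Proposition 2(i), every instance has a solution $G$ with $A\not\le_T Z\oplus G$.

*(d) If $\ell<d_n$, every arithmetic set $A$ is encodable.* Choose $p\ge1$ with $A\le_T\emptyset^{(p)}$. Let $f$ be the product of the colorings $f_n^{\emptyset^{(i)}}$ for $i<p$. A solution $H$ to $f$ has fewer than $d_n$ colors in each factor. By Corollary 4, $\emptyset^{(i+1)}\le_T\emptyset^{(i)}\oplus H$ for every $i<p$. Hence $A\le_T\emptyset^{(p)}\le_T H$.

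*(e) If $\ell\ge d_n$, the encodable sets are the computable sets.* Computable sets are trivially encodable, and strong cone avoidance excludes all others.

These statements identify the encodable sets in each of the three ranges of $\ell$. The recurrence $(*)$ is monotone in the $c_m$, so $2^{n-1}\le d_n$, and every $\ell\ge1$ lies in exactly one range. The computable, arithmetic and hyperarithmetic sets form three distinct classes, so the three "only if" assertions follow as well. ∎
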